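\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Np}[1]{\Bigl\| #1 \Bigr\|_p}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries H\"ormander functional calculus on $L^p$ spaces with values in an arbitrary UMD space under Gaussian estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega$ be a space of homogeneous type of dimension $d$ and let $\exp(-tA)$ be a self-adjoint semigroup on $L^2(\Omega)$ with Gaussian estimates. We prove that $A\otimes\Id_Y$ has a H\"ormander $\Hor^\beta_\infty$ calculus on $L^p(\Omega;Y)$ for every UMD space $Y$, every $p\in(1,\infty)$ and every $\beta>\frac d2$. No positivity, kernel regularity, lattice structure or a priori $H^\infty$ calculus is assumed. The order $\frac d2$ can be lowered in terms of type and cotype, and we determine the critical order for every UMD lattice and every $p$. This answers, for Gaussian estimates, two questions of Deleaval, Kemppainen and Kriegler. The main tool is an inequality for $Y$-valued sums transported by adapted Hilbert-Schmidt operators.
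\end{abstract}

\noindent{\small\emph{Mathematics subject classification:} 42B15, 42B25, 46B09, 47A60.\\
\emph{Key words:} spectral multipliers, UMD spaces, Gaussian estimates, decoupling.}

\tableofcontents

\section{Introduction}

Fix a non-zero $\phi\in C_c^\infty(0,\infty)$. For $2\le s\le\infty$ and $\beta>\frac1s$, the H\"ormander class $\Hor^\beta_s$ is defined by the norm
\[
\|F\|_{\Hor^\beta_s}=|F(0)|+\sup_{R>0}\|\phi\,F(R\,\cdot)\|_{W^\beta_s(\R)} .
\]
By H\"ormander's theorem \cite{Ho}, $F(-\Delta)$ is bounded on $L^p(\R^d)$, $1<p<\infty$, if $F\in\Hor^\beta_2$ with $\beta>\frac d2$. Duong, Ouhabaz and Sikora \cite{DOS} obtained the same order $\frac d2$, with the class $\Hor^\beta_\infty$, in the following setting, which is ours throughout. The space $(\Omega,\dist,\mu)$ is of homogeneous type with dimension $d$. The operator $A\ge0$ is self-adjoint on $L^2(\Omega)$, and for some $m\ge2$ the kernel of $T_t=\exp(-tA)$ satisfies
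\begin{equation}\label{GE}
|T_t(x,y)|\le\frac{C}{V(x,t^{1/m})}\exp\Bigl(-c\bigl(\dist(x,y)\,t^{-1/m}\bigr)^{\frac m{m-1}}\Bigr)\qquad(t>0).
\end{equation}

We study these multipliers on the Bochner space $L^p(\Omega;Y)$. Already for the Laplacian, $Y$ has to be a UMD space \cite{GD}. The closest earlier result is due to Deleaval, Kemppainen and Kriegler \cite[Theorem 1.2]{DKK}. They assume that $Y$ is a $p_Y$-convex and $q_Y$-concave UMD \emph{lattice} and that $A$ \emph{already has} an $H^\infty$ calculus on $L^p(\Omega;Y)$. They obtain an $\Hor^\beta_2$ calculus for
\begin{equation}\label{DKK}
\beta>\alpha d+\tfrac12,\qquad \alpha=\max\bigl(\tfrac1p,\tfrac1{p_Y},\tfrac12\bigr)-\min\bigl(\tfrac1p,\tfrac1{q_Y},\tfrac12\bigr),
\end{equation}
where $\alpha$ can be arbitrarily close to $1$. In \cite[Section 6]{DKK} they ask whether the $H^\infty$ calculus is automatic. They also ask whether lattices can be replaced by general UMD spaces, with type and cotype in place of convexity and concavity.

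For lattices and $\Omega=\R^d$, the $H^\infty$ assumption can be avoided by combining weighted estimates \cite{DSY} with extrapolation \cite{ALV,LN}, at orders above $\frac d2$; see \cite[Remark 4.12]{DKK}. For general UMD spaces, the results known to us use more than \eqref{GE}. They require kernel regularity \cite{Fig}, positivity and contractivity of the semigroup \cite{HP}, or a particular operator \cite{BCR,Hy1,vN}. Even for scalar Fourier multipliers, the sufficiency of the order $\frac d2$ was left open in \cite{Hy1}.

Our main result answers both questions under the sole assumption \eqref{GE}.

\begin{thm}\label{main}
Let $Y$ be a UMD space and $1<p<\infty$. Then $A$ has an $\Hor^\beta_\infty$ calculus on $L^p(\Omega;Y)$ for all $\beta>\gamma d$, where one may take
\begin{enumerate}
\item $\gamma=\frac12$, without further assumption;
\item $\gamma=\frac1t-\frac1c$, if $Y$ has type $t\le p$ and cotype $c\ge p$;
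\item $\gamma=\max\bigl(|\frac1p-\frac12|,\frac{1-\theta}2\bigr)$, if $Y$ is isomorphic to a complex interpolation space $[Z,H]_\theta$, where $0<\theta<1$, $H$ is a Hilbert space and $Z$ is any Banach space.
\end{enumerate}
In particular, $A$ has a bounded $H^\infty$ calculus of angle $0$ on $L^p(\Omega;Y)$.
\end{thm}

For lattices this gives the critical order. Let $t_Y$ be the supremum of the types and $c_Y$ the infimum of the cotypes of $Y$, and put
\[
\gamma(p,Y)=\max\Bigl(\Bigl|\frac1p-\frac12\Bigr|,\ \frac1{t_Y}-\frac12,\ \frac12-\frac1{c_Y}\Bigr).
\]

\begin{thm}\label{lattice}
Let $1<p<\infty$. If $Y$ is a UMD lattice, then $A$ has an $\Hor^\beta_\infty$ calculus on $L^p(\Omega;Y)$ for all $\beta>\gamma(p,Y)d$. Conversely, if $Y\ne\{0\}$ is a UMD space and $-\Delta$ has an $\Hor^\beta_\infty$ calculus on $L^p(\R^d;Y)$, then $\beta\ge\gamma(p,Y)d$.
\end{thm}

We have $\gamma(p,Y)\le\alpha$ and $\gamma(p,Y)<\frac12$. Since $\Hor^{\beta'}_2\subset\Hor^\beta_\infty$ for $\beta'>\beta+\frac12$, Theorem \ref{lattice} contains \eqref{DKK}. A quantity of the form $\gamma(p,Y)$ appears in \cite[Subsection 4.1]{DKK}, under a dispersive estimate and an interpolation hypothesis on $Y$. Our next result extends the square function estimate \cite[Theorem 1.3]{DKK}.

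\begin{thm}\label{Rbdd}
In case 2 of Theorem \ref{main}, assume also that $Y$ has Pisier's property $(\alpha)$. Then $\{F(A):\|F\|_{\Hor^\beta_\infty}\le1\}$ is $R$-bounded on $L^p(\Omega;Y)$ for $\beta>(\frac1t-\frac1c)d$.
\end{thm}

Finally, when $A$ satisfies better scalar $L^1$ bounds, they pass to all UMD spaces.

\begin{thm}\label{transfer}
Let $2\le s\le\infty$ and $\beta_0>\frac1s$. Assume that $\sup_{t>0}\|G(tA)\|_{L^1\to L^1}\le C\|G\|_{W^{\beta_0}_s}$ for all smooth $G$ supported in $[\frac12,2]$. Then $A$ has an $\Hor^\beta_s$ calculus on $L^p(\Omega;Y)$ for all $\beta>\beta_0$, all $1<p<\infty$ and all UMD spaces $Y$.
\end{thm}

The main difficulty is a Paley-Littlewood inequality for $A$, since neither a lattice maximal function nor Calder\'on-Zygmund theory is available. We approach a point of $\Omega$ along a Markov chain and follow the low frequency part of a function from one scale to the next. The transition operators are Hilbert-Schmidt, so only boundedly many directions persist over many scales. We remove these directions one at a time by stopping times.

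The use of exterior powers and invariant subspaces is borrowed from multiplicative ergodic theory \cite{Ru}, and the induction on the rank resembles Simon's factorisation forests \cite{Si}. The splitting into a martingale and a paraproduct, and the logarithmic cost of long range interactions, go back to Bourgain and Figiel \cite{Bou,Fig}. We use decoupling as in \cite{Hy2}, and cotype to handle unbounded coefficients as in \cite{MP,Hy1}.

Section \ref{prelim} collects the tools. Section \ref{transport} proves the probabilistic inequality, and Section \ref{PL} deduces the Paley-Littlewood inequality from it. The four theorems are proved in Section \ref{calculus}. Sections \ref{examples} and \ref{remarks} contain examples and the questions that remain.

\section{Preliminaries}\label{prelim}

\subsection{H\"ormander classes}

Banach spaces are complex, and lattices are K\"othe function spaces as in \cite{DKK}. We take $W^\beta_\infty$ to be the H\"older-Zygmund space. We say that $A$ has an $\Hor^\beta_s$ calculus on $L^p(\Omega;Y)$ if $F(A)\otimes\Id_Y$, defined on $(L^2\cap L^p)\otimes Y$ by the spectral theorem, has norm at most $C\|F\|_{\Hor^\beta_s}$ on $L^p(\Omega;Y)$.

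Let $G$ be supported in a fixed compact subset of $(0,\infty)$, with $\|G\|_{W^\beta_s}\le1$ and $\beta>\frac1s$. Multiplying its dyadic Fourier pieces by a cutoff, we get $G=\sum_{j\ge0}G_j$. The $G_j$ are smooth, are supported in a fixed compact subset of $(0,\infty)$, and satisfy for every $\sigma>0$
\begin{equation}\label{pieces}
\|G_j\|_\infty\lesssim2^{-j(\beta-1/s)},\qquad\|G_j\|_{W^\sigma_s}\lesssim2^{j(\sigma-\beta)},\qquad\|G_j\|_{W^\sigma_\infty}\lesssim2^{j\sigma}.
\end{equation}

\subsection{UMD spaces, martingales and decoupling}

We refer to \cite{HNVW} for UMD spaces, type, cotype, property $(\alpha)$ and $R$-boundedness. Fix a UMD space $Y$ and $1<p<\infty$. Fix also $q<\infty$ such that $q/2\ge\max(p,p')$ and both $Y$ and $Y^*$ have cotype $q/2$. We write $\epsilon_j$ for independent random signs, and $\|\cdot\|_p$ for the $L^p$ norm in all variables present, including the signs.

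We use Kahane's contraction principle freely. Since $Y$ has finite cotype, Rademacher and Gaussian sums are comparable. Hence, for a scalar matrix $(m_{ij})$,
\begin{equation}\label{ideal}
\Np{\sum_i\epsilon_i\sum_jm_{ij}y_j}\lesssim\|(m_{ij})\|_{\ell^2\to\ell^2}\Np{\sum_j\epsilon_jy_j}.
\end{equation}
If $\delta_j$ are independent $\{0,1\}$-valued variables with means at most $\eta\le1$, then
\begin{equation}\label{bernoulli}
\Np{\sum_j\epsilon_j\delta_jy_j}\lesssim\eta^{2/q}\Np{\sum_j\epsilon_jy_j}.
\end{equation}
Indeed, distribute the indices at random among $\lfloor1/\eta\rfloor$ classes. By cotype, the $(q/2)$-th powers of the norms of the partial sums add up to at most a constant times that of the whole sum. Take expectations, and use $p\le q/2$ and the contraction principle.

A filtration $(\G_j)$ on a $\sigma$-finite measure space $(\Sigma,\PP)$ is \emph{atomic} if each $\G_j$ is generated by a countable partition into sets of finite positive measure. A random number, vector, operator or Hilbert space is $\G_j$-measurable if it is constant on these atoms. A sequence is adapted if its $j$-th term is $\G_j$-measurable, and predictable if that term is $\G_{j-1}$-measurable.

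Bourgain's version of Stein's inequality \cite{Bou} states that $\|\sum\epsilon_j\E(Z_j|\G_j)\|_p\lesssim\|\sum\epsilon_jZ_j\|_p$. It follows that if each $Z_j$ is $\G_{j+i}$-measurable, then
\begin{equation}\label{mart}
\Np{\sum_j\bigl(Z_j-\E(Z_j|\G_{j-1})\bigr)}\lesssim(i+1)\Np{\sum_j\epsilon_jZ_j},
\end{equation}
because the terms in each residue class modulo $i+1$ are martingale differences.

We also use McConnell's decoupling theorem \cite{McC}, in the form \cite[Theorem 6.1]{Hy2}. For each $j$ and each atom $Q$ of $\G_j$, choose independently a point of $Q$ with law $\PP(\cdot|Q)$. For $\omega\in\Sigma$, let $\omega_j$ be the point chosen in the atom of $\G_j$ containing $\omega$. If each $Z_j$ is $\G_{j+1}$-measurable, then
\begin{equation}\label{decouple}
\Np{\sum_j\epsilon_jZ_j(\omega)}\cong\Np{\sum_j\epsilon_jZ_j(\omega_j)}.
\end{equation}

Norms in Hilbert spaces and their duals are denoted by $|\cdot|$. For $v\in H^*$ and $X\in H\otimes Y$ we write $vX=(v\otimes\Id_Y)X$.

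\begin{lemma}\label{fading}
Let $(\G_j)$ be atomic, let $H_j$ be adapted Hilbert spaces, and let $X_j\in H_j\otimes Y$ be a finite adapted sequence. Assume that $\|\sum\epsilon_jv_jX_j\|_p\le K$ for all adapted $v_j\in H_j^*$ with $|v_j|\le1$.
\begin{enumerate}
\item If $v_j\in H_j^*$ is $\G_{j+i}$-measurable and $\E(|v_j|^q|\G_j)\le1$, then $\|\sum\epsilon_jv_jX_j\|_p\lesssim(i+1)K$.
\item Group the indices into consecutive blocks $B$ by stopping times, and let $j^*$ be the last index of the block of $j$. Suppose that $v_j1_{\{j^*=j+i\}}$ is $\G_{j+i}$-measurable and that $\E(|v_j|^q1_{\{j^*=j+i\}}|\G_j)\le\theta^i$ for all $i\ge0$, where $\theta<1$. Then
\[\Np{\sum_B\epsilon_B\sum_{j\in B}v_jX_j}\lesssim_\theta K.\]
\end{enumerate}
\end{lemma}

\begin{proof}
1. Passing to residue classes modulo $i+1$, it suffices to treat $\G_{j+1}$-measurable $v_j$. Write $v_j=\sum_{l\ge0}v_j^l$, where $v_j^0$ is the part with $|v_j|\le1$ and $v_j^l$ is the part with $2^{l-1}<|v_j|\le2^l$. Apply \eqref{decouple} to $v_j^lX_j$, noting that $X_j(\omega_j)=X_j(\omega)$.

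On an atom $Q$ of $\G_j$, the variable $v_j^l(\omega_j)$ has the law of $2^l\delta_{j,Q}w_{j,Q}$. Here $|w_{j,Q}|\le1$, the variable $\delta_{j,Q}$ is $\{0,1\}$-valued with mean at most $2^{-(l-1)q}$, and all these variables are independent. Integration in the $\delta_{j,Q}$ gains a factor $C4^{-l}$ by \eqref{bernoulli}. For fixed values, the $w_{j,Q}$ define an adapted sequence. So the $l$-th part contributes at most $C2^{-l}K$.

2. For fixed $i$, the indices with $j^*=j+i$ lie in different blocks, so their signs $\epsilon_B$ can be replaced by $\epsilon_j$. Apply part 1 and sum over $i$.
\end{proof}

\subsection{Spaces of homogeneous type, Gaussian estimates}

The volumes $V(x,r)=\mu(B(x,r))$ are finite and positive, and $V(x,\lambda r)\lesssim\lambda^dV(x,r)$ for $\lambda\ge1$. We put
\[
\kappa=\frac1{8q},\qquad\delta=\frac\kappa2,\qquad r_k=\delta^k,\qquad t_k=r_k^m,\qquad\rho_k(x,y)=\frac{\dist(x,y)}{r_k}\qquad(k\in\Z).
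\]
The estimate \eqref{GE} extends to complex times in a sector \cite[Proposition 4.1]{CCO}. Cauchy's formula and $\frac m{m-1}>1$ then give, for every $N$,
\begin{equation}\label{kernel}
|((t_kA)^jT_t)(x,y)|\lesssim_N V(y,r_k)^{-1}e^{-N\rho_k(x,y)}\qquad(j=0,1,2,\quad t_k/2\le t\le2t_k).
\end{equation}
We choose versions of the kernels for which these bounds and the semigroup identities hold everywhere, setting them to zero when $x$ or $y$ lies in a suitable null set. The transpose $\bar A$ of $A$ generates the semigroup $\bar T_t$ with the complex conjugate kernels, so it also satisfies \eqref{GE}.

For a kernel operator or a matrix, $\|\cdot\|_\Sch$ denotes the larger of its norms on $L^1$ and $L^\infty$. Let $\|S\|_{k,N}$ be this norm for the kernel $S(x,y)(1+\rho_k(x,y))^N$. By \cite[Lemmas 2.2 and 4.3]{DOS}, if $G$ is supported in a fixed compact subset of $(0,\infty)$ and $\sigma,\eta>0$, then
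\[
\int|G(t_kA)(x,y)|^2(1+\rho_k(x,y))^{2\sigma}\,d\mu(x)\lesssim V(y,r_k)^{-1}\|G\|^2_{W^{\sigma+\eta}_\infty}.
\]
By Cauchy-Schwarz and self-adjointness, this implies
\begin{equation}\label{DOS}
\|G(t_kA)\|_{k,N}\lesssim_N\|G\|_{W_\infty^{N+d+1}}\qquad(N\ge0).
\end{equation}

\section{Sums transported by Hilbert-Schmidt operators}\label{transport}

Let $(\F_k)_{0\le k\le n}$ be an atomic filtration with conditional expectations $\E_k$, and let $H_k$ be adapted Hilbert spaces. For $1\le k\le n$, let $R_k:H_{k-1}\to H_k$, $\xi_k\in H_k$ and $J_k\ge0$ be adapted. Put $\Phi(l,k)=R_l\cdots R_{k+1}$ and $\Phi(k,k)=\Id$. In this section we prove that a scalar estimate implies a $Y$-valued one.

\begin{thm}\label{abstract}
Assume that the following hold for some $M\ge1$.
\begin{itemize}
\item[(A)] $|\xi_k|\le M$, $\E_{k-1}e^{2qJ_k}\le M$, and $\|\Phi(l,k)\|_\HS\le M\exp\bigl(\sum_{k<i\le l}4^{k+1-i}J_i\bigr)$ for $k<l$.
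\item[(B)] For every $k_0$ and all predictable scalars $c_k$ which vanish for $k\le k_0$ and satisfy $\sum|c_k|^2\le1$ pointwise,
\[\E_{k_0}\max_l\Bigl|\sum_{k\le l}c_k\Phi(l,k)\xi_k\Bigr|\le M.\]
\end{itemize}
Then, for all predictable $Y$-valued $a_k$ and every $\F_n$-measurable $v\in H_n^*$ with $|v|\le1$,
\[
\Np{\sum_k\bigl(v\Phi(n,k)\xi_k\bigr)a_k}\le C(M,p,q,Y)\Np{\sum_k\epsilon_ka_k}.
\]
\end{thm}

We fix $(a_k)$ with $\|\sum\epsilon_ka_k\|_p\le1$. Adding a summand on which the $R_k$ vanish, we may assume that all $H_k$ are infinite dimensional.

A \emph{subdivision} is a sequence of stopping times $0=\tau_0\le\tau_1\le\dots\le n$ which increases strictly until it reaches $n$. Its blocks are the intervals $(\tau_{j-1},\tau_j]$. We associate with it
\[
\G_j=\F_{\tau_j},\quad\Psi(l,j)=\Phi(\tau_l,\tau_j),\quad S_j=\Psi(j,j-1),\quad X_j=\sum_{\tau_{j-1}<k\le\tau_j}\Phi(\tau_j,k)\xi_k\otimes a_k.
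\]
Its \emph{constant} is the least $K$ as in Lemma \ref{fading}. Let $\sigma_1\ge\sigma_2\ge\dots$ denote singular values. We say that the subdivision has \emph{rank} $(h,\eta)$ if
\[
\PP\bigl(\tau_j<n,\ \sigma_{h+1}(S_j)>\eta\,\big|\,\G_{j-1}\bigr)\le\eta\qquad(j\ge1).
\]
Put $I_j=\sum_{\tau_{j-1}<i\le\tau_j}4^{\tau_{j-1}+1-i}J_i$ and $\Gamma_j=\max_{l\ge j}\|\Psi(l,j)\|$. Jensen's inequality gives $\E_{i-1}e^{2q\theta J_i}\le M^\theta$ for $0\le\theta\le1$. By (A) and successive conditioning, we get, uniformly over all subdivisions,
\begin{equation}\label{moments}
\E(e^{2qI_j}|\G_{j-1})\lesssim1,\qquad\E(\Gamma_j^{2q}|\G_j)\lesssim1,\qquad\|\Psi(l,j)\|\le M\exp\Bigl(\sum_{j<i\le l}4^{j+1-i}I_i\Bigr).
\end{equation}

We need two lemmas. The first is a paraproduct estimate.

\begin{lemma}\label{carleson}
Consider a subdivision with blocks $B$, and predictable scalars $\pi_k$. Assume that $|\E_{k_0}\sum c_k\pi_k|\le1$ for every $k_0$ and every predictable $(c_k)$ with $\sum|c_k|^2\le1$ which is supported on the indices $k>k_0$ in the block of $k_0+1$. Then
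\[\Np{\sum_B\epsilon_B\sum_{k\in B}\pi_ka_k}\lesssim1.\]
\end{lemma}

\begin{proof}
Testing with a single index gives $|\pi_k|\le1$. Cut the blocks into pieces: a piece ends when the sum of the $|\pi_k|^2$ over it first exceeds $9$, or when the block ends. This sum is then at most $10$. Test with $c_k=\overline{\pi_k}/\sqrt{10}$ on one piece. This shows that, conditionally on the time at which it starts, a piece fails to be the last of its block with probability at most $\sqrt{10}/9<\frac12$.

Let $Z_j$ be the sum of the $\pi_ka_k$ over the $j$-th piece. Applying \eqref{ideal} at each point of $\Sigma$ gives $\|\sum\epsilon_jZ_j\|_p\lesssim1$. Conditionally on the end of a piece, its block ends exactly $i$ pieces later with probability at most $2^{1-i}$. Now apply part 2 of Lemma \ref{fading} to the pieces, with $H_j=\C$ and $v_j=1$.
\end{proof}

\begin{lemma}\label{reduction}
Let $h\ge1$ and $0<\eta<1$. There are $\eta'>0$ and $C$, depending only on $h,\eta,M,p,q,Y$, with the following property. If there is a subdivision of rank $(h,\eta')$ with constant $K$, then there is one of rank $(h-1,\eta)$ with constant at most $C(K+1)$.
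\end{lemma}

\begin{proof}
The notation refers to the given subdivision. We choose first $L\ge1$ large and then $\eta'$ small.

\emph{Step 1: the new subdivision.}
We group the indices $j$ into blocks $B=(b,b']$, starting from $b=0$. Given $b$ with $\tau_b<n$, choose at time $b+1$ orthonormal vectors $e_1,\dots,e_h\in H_{\tau_b}$ whose span $U$ satisfies $\|S_{b+1}|_{U^\perp}\|=\sigma_{h+1}(S_{b+1})$. Let $b'$ be the first $j>b$ at which one of the following occurs:
\begin{center}
(i) $|\Psi(j,b)u|\le\frac\eta2$ for some unit vector $u\in U$;\qquad(ii) $I_j>L2^{j-b-1}$;\qquad(iii) $\tau_j=n$.
\end{center}
The next block starts from $b'$, and the times $\tau_b$ form the new subdivision.

By \eqref{moments}, we can fix $L$ so that (ii) occurs in the block with probability at most $\frac\eta2$, given $\G_b$. In case (i), restricting to the subspace $\C u\oplus U^\perp$ of codimension $h-1$ shows that
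\[
\sigma_h(\Psi(b',b))\le\tfrac\eta2+\Gamma_{b+1}\,\sigma_{h+1}(S_{b+1}).
\]
Given $\G_b$, the probability that $\tau_{b+1}<n$ and that the last term exceeds $\frac\eta2$ is at most $\eta'+C\eta'/\eta$. So the new subdivision has rank $(h-1,\eta)$ if $\eta'$ is small. As long as (ii) has not occurred, \eqref{moments} also gives
\begin{equation}\label{Lambda}
\|\Psi(j,b)\|\le M_1:=Me^{2L}.
\end{equation}

\emph{Step 2: an invariant subspace.}
Call $j$ \emph{interior} if $b<j<b'$. For such $j$, let $P_j$ be the orthogonal projection onto $\Psi(j,b)U$, and let $Q_j=\Id-P_j$. Define coordinate forms $w_j^\iota$ by
\[
P_jx=\sum_{\iota=1}^h(w_j^\iota x)\,\Psi(j,b)e_\iota .
\]
Since (i) fails at $j$, we have $|w_j^\iota|\le2/\eta$. If $j-1$ and $j$ are both interior, then
\begin{equation}\label{invariance}
Q_jS_jP_{j-1}=0,\qquad w_j^\iota S_jP_{j-1}=w_{j-1}^\iota .
\end{equation}
In this case put $\varrho_j=\|Q_jS_j\|$; otherwise put $\varrho_j=0$.

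In the first case, $S_j$ is bounded below by $\eta/(2M_1)$ on the range of $P_{j-1}$. Apply the $(h+1)$-th exterior power of $S_j$ to an orthonormal basis of this range, completed by any unit vector orthogonal to it. This yields
\[
\Bigl(\frac\eta{2M_1}\Bigr)^h\varrho_j\le\sigma_1(S_j)\cdots\sigma_{h+1}(S_j)\le\|S_j\|^h\sigma_{h+1}(S_j).
\]
Also $\varrho_j\le\|S_j\|$, and $\varrho_j=0$ if $\tau_j=n$. So, conditionally on $\G_{j-1}$, the variable $\varrho_j$ is bounded in $L^{2q}$ and tends to $0$ in probability as $\eta'\to0$, uniformly in all the data. We fix $\eta'$ so that $\E(\varrho_j^q|\G_{j-1})\le2^{-q}$. By \eqref{invariance}, $\|Q_l\Psi(l,j)\|\le\varrho_l\cdots\varrho_{j+1}$ for $b<j\le l<b'$. Hence, for $i\ge1$,
\begin{equation}\label{decay}
\E\Bigl(\|S_{j+i}Q_{j+i-1}\Psi(j+i-1,j)\|^q\,1_{\{j+i\le b'\}}\,\Big|\,\G_j\Bigr)\lesssim2^{-iq},
\end{equation}
where $(b,b']$ is the block of $j$.

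\emph{Step 3: reduction to the coordinates.}
We have to estimate
\[
\Np{\sum_B\epsilon_B\sum_{j\in B}v_B\Psi(b',j)X_j},
\]
where $v_B$ is $\G_{b'}$-measurable and $|v_B|\le1$. The terms $j=b'$ contribute at most $K$. Let $O_B$ be the event that (ii) occurs at $b'$. For interior $j$,
\begin{align*}
v_B\Psi(b',j)={}&v_BS_{b'}Q_{b'-1}\Psi(b'-1,j)+1_{O_B}v_BS_{b'}P_{b'-1}\Psi(b'-1,j)\\
&+1_{O_B^c}\sum_{\iota=1}^h\bigl(v_B\Psi(b',b)e_\iota\bigr)\,w^\iota_{b'-1}\Psi(b'-1,j).
\end{align*}
The first term contributes at most $CK$, by \eqref{decay} and part 2 of Lemma \ref{fading}. On $\{b'=j+i\}$, the second term has norm at most
\[Me^{I_{j+i}}1_{\{I_{j+i}>2^i\}}\|\Psi(j+i-1,j)\|.\]
By \eqref{moments}, the $q$-th moment of this quantity given $\G_j$ is $\lesssim\exp(-q2^i)$, so the same lemma applies.

In the third term the scalar factors are bounded by \eqref{Lambda}, and the contraction principle removes them. We fix $\iota$ and omit it from the notation. Put $u_j=w_{b'-1}\Psi(b'-1,j)$ for interior $j$, and $u_j=0$ otherwise. For fixed values of the signs $\epsilon_B$, the sign $\theta_j$ of the block of $j$ is $\G_{j-1}$-measurable. It remains to show that
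\begin{equation}\label{goal}
\Np{\sum_j\theta_ju_jX_j}\lesssim K+1.
\end{equation}

\emph{Step 4: martingale part and drift.}
By \eqref{invariance}, $w_lS_l=w_{l-1}+w_lS_lQ_{l-1}$ when $l-1$ and $l$ are interior. Thus $u_j=\sum_{i\ge0}u_{j,i}$, where
\[
u_{j,0}=1_{\{j<b'\}}w_j,\qquad u_{j,i}=1_{\{j+i<b'\}}\,w_{j+i}S_{j+i}Q_{j+i-1}\Psi(j+i-1,j)\quad(i\ge1).
\]
The form $u_{j,i}$ is $\G_{j+i}$-measurable, and $\E(|u_{j,i}|^q|\G_j)\lesssim2^{-iq}$ by \eqref{decay}. From \eqref{mart} and part 1 of Lemma \ref{fading} we get
\[
\Np{\sum_j\theta_j\bigl(u_jX_j-\E(u_jX_j|\G_{j-1})\bigr)}\lesssim\sum_{i\ge0}(i+1)^22^{-i}K\lesssim K.
\]

For the conditional expectations we return to the original time $k$. Put $\phi_k=w_{b'-1}\Phi(\tau_{b'-1},k)\xi_k$ for $\tau_b<k\le\tau_{b'-1}$, and $\phi_k=0$ for $\tau_{b'-1}<k\le\tau_{b'}$. Then $u_jX_j=\sum_{\tau_{j-1}<k\le\tau_j}\phi_ka_k$. Let
\[\pi_k=\E_{k-1}\phi_k,\qquad D_j=\sum_{\tau_{j-1}<k\le\tau_j}\pi_ka_k.\]
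Both $a_k$ and the event $\{\tau_{j-1}<k\le\tau_j\}$ are $\F_{k-1}$-measurable, so $\E(u_jX_j|\G_{j-1})=\E(D_j|\G_{j-1})$.

If $(c_k)$ is as in Lemma \ref{carleson} for the new subdivision, then (B) gives
\[
\Bigl|\E_{k_0}\sum_kc_k\pi_k\Bigr|=\Bigl|\E_{k_0}\sum_kc_k\phi_k\Bigr|\le\frac2\eta\,\E_{k_0}\max_l\Bigl|\sum_{k\le l}c_k\Phi(l,k)\xi_k\Bigr|\le\frac{2M}\eta .
\]
So, up to this factor, Lemma \ref{carleson} applies to the new subdivision, and a fortiori to the given finer one. We apply it to the former for the first term below, and to the latter, together with \eqref{mart}, for the second:
\[
\sum_j\theta_j\E(D_j|\G_{j-1})=\sum_j\theta_jD_j-\sum_j\theta_j\bigl(D_j-\E(D_j|\G_{j-1})\bigr).
\]
Both terms have norm $\lesssim1$, which proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abstract}]
Fix an integer $N\ge4M^4$. The product $\sigma_1\cdots\sigma_N$ is the norm of the $N$-th exterior power, so it is submultiplicative. Its $N$-th root is at most $N^{-1/2}\|\cdot\|_\HS$. Since $\E_{i-1}\|R_i\|_\HS\le M^2$, we obtain
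\[
\E_k\,\sigma_N(\Phi(k+l,k))\le\E_k\prod_{k<i\le k+l}N^{-1/2}\|R_i\|_\HS\le2^{-l}.
\]
Thus, for every $\eta$, the subdivision $\tau_j=\min(jl,n)$ has rank $(N-1,\eta)$ if $l=l(\eta)$ is large. Its constant is bounded independently of $n$, by part 2 of Lemma \ref{fading} applied to the sequence $(a_k)$ and the scalars $v_j\Phi(\tau_j,k)\xi_k$.

Applying Lemma \ref{reduction} $N-1$ times, we get for every $\eta$ a subdivision of rank $(0,\eta)$ with constant at most $C(\eta,M,p,q,Y)$. By \eqref{moments}, we can fix $\eta$ so that $\E(\|S_j\|^q1_{\{\tau_j<n\}}|\G_{j-1})\le\frac12$. Let $j^*$ be the first index with $\tau_{j^*}=n$. The sum to be estimated is $\sum_{j\le j^*}v\Psi(j^*,j)X_j$, and
\[\E\bigl(\|\Psi(j^*,j)\|^q1_{\{j^*=j+i\}}\,\big|\,\G_j\bigr)\lesssim2^{-i}.\]
Part 2 of Lemma \ref{fading}, with a single block, completes the proof.
\end{proof}

\section{The Paley-Littlewood inequality}\label{PL}

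In this section we prove the following result. Sums over $k$ are finite, and the constants do not depend on their range.

\begin{thm}\label{thmPL}
For $f,h_k\in L^p(\Omega;Y)$,
\[
\Np{\sum_kt_kAT_{2t_k}h_k}\lesssim\Np{\sum_k\epsilon_kh_k},\qquad\Np{\sum_k\epsilon_k\,t_kAT_{2t_k}f}\lesssim\|f\|_p .
\]
\end{thm}

\subsection{A Markov chain on the scales}

Cutting a kernel along dyadic cubes would destroy its cancellation. We therefore use a filtration in which the conditional distribution of the point has full support.

Let $\Lambda_k\subset\Omega$ be maximal with mutual distances $>r_k$. We regard the $\Lambda_k$ as disjoint sets of labels. Let $(C_z)_{z\in\Lambda_k}$ be a Borel partition of $\Omega$ with $B(z,r_k/2)\subset C_z\subset B(z,r_k)$, and let $\mu_z=\mu(C_z)\cong V(z,r_k)$. For $z\in\Lambda_k$ and $x\in\Omega$ put
\[
P_k(z,x)=e^{-\rho_k(z,x)}\Big/\sum_{z'\in\Lambda_k}e^{-\rho_k(z',x)} .
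\]
By doubling, the denominator is $\cong1$ and $\sum_zP_k(z,x)e^{\rho_k(z,x)/2}\le C_0$.

Fix integers $n_0<n$ such that $[n_0,n)$ contains all the indices under consideration. On $\Sigma=\Lambda_{n_0}\times\dots\times\Lambda_n\times\Omega$, with coordinates $x_{n_0},\dots,x_n$ and $x_{n+1}=y$, let
\[
d\PP=\prod_{k=n_0}^nP_k(x_k,x_{k+1})\,d\mu(y),\qquad\F_k=\sigma(x_j:j\le k).
\]
Then $y$ has law $\mu$, the sequence $(x_k)$ is Markov, and $(\F_k)_{k\le n}$ is atomic. Lowering $n_0$ does not change the joint law of the existing coordinates.

\begin{lemma}\label{chain}
Let $k<l\le n+1$ and $z\in\Lambda_k$. Then $\PP(x_k=z)\cong\mu_z$. On $\{x_k=z\}$, the conditional law of $x_l$ given $\F_k$ has density $\cong\mu_z^{-1}e^{-\rho_k(z,\cdot)}$ with respect to the law of $x_l$. In particular,
\begin{equation}\label{expmoment}
\E_k\,e^{\rho_k(x_k,x_l)/2}\lesssim1 .
\end{equation}
\end{lemma}

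\begin{proof}
We have $|\rho_k(z,x_{k+1})-\rho_k(z,x_l)|\le D:=\sum_{k<j<l}\delta^{j-k}\rho_j(x_j,x_{j+1})$. Jensen's inequality and successive conditioning give $\E(e^D|x_l)\le\prod_{j>k}C_0^{2\delta^{j-k}}\le C_0$, and therefore $\E(e^{-D}|x_l)\ge1/C_0$. Hence
\[\PP(x_k=z|x_l)=\E\bigl(P_k(z,x_{k+1})\big|x_l\bigr)\cong e^{-\rho_k(z,x_l)}.\]
The first assertion follows by integrating this for $l=n+1$, and the second by Bayes' formula. Doubling then gives \eqref{expmoment}.
\end{proof}

A \emph{sample} is a family $\zeta=(\zeta_z)$ with $\zeta_z\in C_z$. Averaging over samples means choosing the $\zeta_z$ independently with laws $\mu(\cdot|C_z)$. All estimates below are uniform in the sample. For functions $g_k:\Lambda_k\to Y$ put
\[[g]_p=\Np{\sum_k\epsilon_kg_k(x_k)}.\]

\begin{lemma}\label{sampling}
If $g_k(z)=T_{t_k}h_k(\zeta_z)$, then $[g]_p\lesssim\|\sum\epsilon_kh_k\|_p$.
\end{lemma}

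\begin{proof}
By \eqref{kernel} and Lemma \ref{chain}, $g_k(x_k)=\E_k(\phi_kh_k(y))$ with scalars $|\phi_k|\lesssim1$. Apply Stein's inequality and the contraction principle.
\end{proof}

\subsection{Proof of the inequality}

Fix a sample. We apply Theorem \ref{abstract}, with time starting at $n_0$, to
\[
H_k=L^2\bigl(\Omega,\ \mu_{x_k}^{-1}e^{-2\kappa\rho_k(x_k,\cdot)}d\mu\bigr),\qquad R_k=T_{t_{k-1}-t_k}.
\]
Thus $\Phi(l,k)=T_{t_k-t_l}$. For $|t|\le t_k$, and with $z=x_{k-1}$, define the $\F_k$-measurable function on $\Omega$
\[
\psi_k^t=\frac{\mu_z\,t_{k-1}}{P_{k-1}(z,x_k)}\,(AT_{t_{k-1}-t})(\cdot,\zeta_z).
\]
Put $\xi_k=\psi_k^{t_k}$ and $\psi_k=\psi_k^0$, so that $\Phi(l,k)\xi_k=\psi_k^{t_l}$. We have $\partial_t\psi_k^t=A\psi^t_k$, and \eqref{kernel} gives
\begin{equation}\label{psi}
|\psi_k^t(x)|+t_{k-1}|A\psi_k^t(x)|\lesssim e^{\rho_{k-1}(z,x_k)-\rho_{k-1}(z,x)}\le e^{\delta\rho_k(x_k,x)}.
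\end{equation}

\begin{lemma}\label{AB}
Conditions (A) and (B) hold, with $M$ independent of $n_0$, $n$ and the sample.
\end{lemma}

\begin{proof}
\emph{Condition (A).}
Since $\delta=\kappa/2$, \eqref{psi} gives $|\xi_k|\lesssim1$. For $a\in\{\kappa,\frac12\}$ let
\[\|w\|_{(k,a)}^2=\mu_{x_k}^{-1}\int|w|^2e^{-2a\rho_k(x_k,\cdot)}d\mu.\]
By Cauchy-Schwarz, \eqref{kernel} and doubling,
\begin{equation}\label{pointwise}
|T_tw(x)|\lesssim e^{2a\rho_k(x_k,x)}\|w\|_{(k,a)}\qquad(t_k/2\le t\le t_k).
\end{equation}
For $l>k$ we have $2a\rho_k(x_k,x)\le2a\rho_k(x_k,x_l)+\delta\rho_l(x_l,x)$. Now integrate the squared norm of the form $w\mapsto T_{t_k-t_l}w(x)$ against the measure defining $H_l$. This shows that
\begin{equation}\label{HS}
T_{t_k-t_l}\text{ has Hilbert-Schmidt norm }\lesssim e^{2a\rho_k(x_k,x_l)}\text{ from }\|\cdot\|_{(k,a)}\text{ to }H_l .
\end{equation}
Let $d_i=\rho_{i-1}(x_{i-1},x_i)$. Then
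\begin{equation}\label{jumps}
\rho_k(x_k,x_l)\le\sum_{k<i\le l}\delta^{i-1-k}d_i .
\end{equation}
Taking $a=\kappa$ and $J_i=2\kappa d_i$, we obtain (A) from \eqref{expmoment}.

\emph{Condition (B).}
Let $(c_k)$ be as in (B). Put
\[W_l=\sum_{k\le l}c_k\psi_k^{t_l},\qquad N_l=\bigl(\E_l|W_l(y)|^2\bigr)^{1/2}\cong\|W_l\|_{(l,1/2)}.\]
We first estimate $\max_lN_l$.

Let $j<k$. On $\{x_{k-1}=z\}$, the conditional law of $(x_k,y)$ given $\F_{k-1}$ has density $P_{k-1}(z,x_k)/\PP(x_{k-1}=z)$ with respect to its unconditional law. This density cancels the denominator in $\psi_k$. The function $\psi_j$ is $\F_{k-1}$-measurable, so by self-adjointness
\[
\E_{k-1}\bigl(\psi_j(y)\overline{\psi_k(y)}\bigr)=\frac{\mu_z}{\PP(x_{k-1}=z)}\,t_{k-1}\bigl(A\psi_j^{-t_{k-1}}\bigr)(\zeta_z).
\]
By \eqref{psi}, the modulus of this is $\lesssim\delta^{k-j}e^{\delta\rho_j(x_j,x_{k-1})}$. Using \eqref{expmoment}, we deduce that
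\[
\bigl|\E_{k_0}\,c_j\psi_j(y)\overline{c_k\psi_k(y)}\bigr|\lesssim\delta^{k-j}\,\E_{k_0}\bigl(|c_j|^2+|c_k|^2\bigr).
\]
The same holds for $j=k$, by \eqref{psi} and \eqref{expmoment}. Hence $\E_{k_0}|\sum c_k\psi_k(y)|^2\lesssim1$.

For a stopping time $\tau\ge k_0$, this bound applies also to $c_k1_{\{k\le\tau\}}$. Moreover, by \eqref{psi},
\[
\Bigl|W_\tau(y)-\sum_{k\le\tau}c_k\psi_k(y)\Bigr|\lesssim\sum_{k\le\tau}\delta^{\tau-k}|c_k|e^{\delta\rho_k(x_k,y)}\lesssim\Bigl(\sum_k|c_k|^2e^{2\delta\rho_k(x_k,y)}\Bigr)^{1/2}.
\]
Therefore $\E_{k_0}N_\tau^2\lesssim1$. Stopping when $N_l$ first exceeds $\lambda$ gives $\PP(\max_lN_l>\lambda|\F_{k_0})\lesssim\lambda^{-2}$, and so
\begin{equation}\label{maxN}
\E_{k_0}\max_lN_l\lesssim1 .
\end{equation}

It remains to pass to the larger norm of $H_l$. Let $L$ be a large constant. For $l>k_0$, let $j(l)$ be the largest $j\in[k_0,l)$ with $\rho_j(x_j,x_l)\le L$, or $k_0$ if there is none. Recall that $W_{k_0}=0$. By \eqref{HS} with $a=\frac12$,
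\[
|W_l|\lesssim e^LN_{j(l)}+U_l,\qquad U_l=\sum_{j(l)<k\le l}|c_k|\,\|\Phi(l,k)\| .
\]
If $j(l)<k\le l$, then $\rho_i(x_i,x_l)>L$ for all $k\le i<l$. Summing over $i$ and using \eqref{jumps} gives $2\sum_{k<i\le l}d_i\ge L(l-k)$. By \eqref{expmoment} and Markov's inequality,
\[\PP(j(l)<k|\F_k)\le(Ce^{-L/4})^{l-k}\le16^{k-l}\]
if $L$ is large. Since $\E_k\|\Phi(l,k)\|^4\lesssim1$, two applications of Cauchy-Schwarz yield
\[
\E_{k_0}\sum_lU_l^2\lesssim\E_{k_0}\sum_{k\le l}2^{l-k}|c_k|^2\|\Phi(l,k)\|^21_{\{j(l)<k\}}\lesssim\E_{k_0}\sum_{k\le l}2^{k-l}|c_k|^2\lesssim1 .
\]
Together with \eqref{maxN}, this proves (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmPL}]
Let $g_k(z)=T_{t_k}h_k(\zeta_z)$, $a_k=g_{k-1}(x_{k-1})$ and $X=\sum_k\Phi(n,k)\xi_k\otimes a_k$. The sum $\sum\psi_k(y)a_k$ is the image of $X$ under the form $w\mapsto T_{t_n}w(y)$. By \eqref{pointwise} and \eqref{expmoment}, the norm of this form has bounded $p$-th moment given $\F_n$. We apply Theorem \ref{abstract}, choosing $v$ almost extremal on each atom, and then Lemma \ref{sampling}:
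\[
\Np{\sum_k\psi_k(y)a_k}\lesssim\Np{\sup_{|v|\le1}\|vX\|_Y}\lesssim[g]_p\lesssim\Np{\sum_k\epsilon_kh_k}.
\]
The conditional expectation of $\sum\psi_k(y)a_k$ given $y$ is
\[
\sum_k\sum_{z\in\Lambda_k}\mu_z\,t_k(AT_{t_k})(y,\zeta_z)\,T_{t_k}h_k(\zeta_z).
\]
Its average over samples is $\sum t_kAT_{2t_k}h_k(y)$, which proves the first inequality. By the choice of $q$, that inequality also holds for $\bar A$ on $L^{p'}(\Omega;Y^*)$. The second follows by duality, since UMD spaces are $K$-convex.
\end{proof}

\section{H\"ormander functional calculus}\label{calculus}

Put $\chi(u)=ue^{-4u}$. Let $\gamma$ be as in one of the cases of Theorem \ref{main}, and let $\gamma'>\gamma$. The multiplier theorems follow from the next estimate.

\begin{prop}\label{assembly}
Let $S=\sum_k\chi(t_kA)S_k\chi(t_kA)$ be a finite sum, where the $S_k$ are kernel operators. For $\lambda\ge2$, the norm of $S$ on $L^p(\Omega;Y)$ satisfies
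\begin{align}
\|S\|&\lesssim\log\lambda\ \sup_k\bigl(\|S_k\|_{k,0}+\lambda^{-N}\|S_k\|_{k,N}\bigr)&&(N>0),\label{ass1}\\
\|S\|&\lesssim\lambda^{\gamma'd}\log\lambda\ \sup_k\bigl(\|S_k\|_{L^2\to L^2}+\lambda^{-N}\|S_k\|_{k,N}\bigr)&&(N>\gamma'd).\label{ass2}
\end{align}
\end{prop}

We prepare the proof with two lemmas on matrices. In the first, the scales are independent.

\begin{lemma}\label{independent}
Let $z_k$ be finitely many independent discrete random variables with laws $\nu_k$, and let $D\ge1$ be an integer. Let $M_k$ be matrices whose non-zero entries involve only points of $\nu_k$-mass at least $1/D$. Let $\mathcal N$ be the best constant in
\[
\Np{\sum_k\epsilon_k(M_kg_k)(z_k)}\le\mathcal N\Np{\sum_k\epsilon_kg_k(z_k)}
\]
for $Y$-valued $g_k$. Then, with matrix norms taken with respect to $\nu_k$,
\[\mathcal N\lesssim\sup_k\|M_k\|_\Sch\qquad\text{and}\qquad\mathcal N\lesssim D^{\gamma'}\sup_k\|M_k\|_{2\to2}.\]
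\end{lemma}

\begin{proof}
Suppose first that $\|M_k\|_\Sch\le1$. Both marginals of the measure $\nu_k(z)|M_k(z,z')|$ are at most $\nu_k$. Adding the normalised product of the two deficits, we obtain the law of a pair $(z_k,z_k')$ with both marginals equal to $\nu_k$. Then $(M_kg_k)(z_k)=\E(\phi_kg_k(z_k')|z_k)$ for some $\phi_k=\phi_k(z_k,z_k')$ with $|\phi_k|\le1$. Take these pairs independent. Jensen's inequality and the contraction principle give the first estimate, in any Banach space and for any $p$.

Now suppose that $\|M_k\|_{2\to2}\le1$. We treat the three cases of Theorem \ref{main}.

\emph{Case 1.} At a point of mass at least $1/D$, a function is bounded by $D^{1/2}$ times its $L^2$ norm. Applying this to $M_k$ and its adjoint gives $\|M_k\|_\Sch\le D^{1/2}$.

\emph{Case 2.} By the contraction principle, we may assume that $g_k$ is supported on points of mass at least $1/D$. Put
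\[\|g\|=\Np{\sum_k\epsilon_kg_k(z_k)},\qquad\|g\|_\circ=\Np{\sum_{k,z}\epsilon_{k,z}\nu_k(z)^{1/2}g_k(z)}.\]
Write $z_k=\iota_k(U_k)$, where the $U_k$ are independent and uniform on $\R/\Z$ and the sets $\iota_k^{-1}(z)$ are arcs. For $1\le i\le D$ let $\Xi_i=\sum_k\epsilon_{k,i}g_k(\iota_k(U_k+i/D))$, so that $\|\Xi_i\|_p=\|g\|$.

In $\sum_i\Xi_i$, each non-zero vector $g_k(z)$ occurs between $D\nu_k(z)/2$ and $2D\nu_k(z)$ times. By \eqref{ideal}, $\|\sum_i\Xi_i\|_p\cong D^{1/2}\|g\|_\circ$. The joint law of the $\Xi_i$ is invariant under changes of their signs, and $L^p(Y)$ has type $t$ and cotype $c$. Therefore
\[D^{1/c}\|g\|\lesssim D^{1/2}\|g\|_\circ\lesssim D^{1/t}\|g\|.\]
The same holds for $Mg=(M_kg_k)$. Finally, \eqref{ideal} gives
\begin{equation}\label{hilbertstep}
\|Mg\|_\circ\lesssim\|g\|_\circ .
\end{equation}
Hence $\mathcal N\lesssim D^{1/t-1/c}$.

\emph{Case 3.} Choose $\vartheta$ with $2\gamma<\vartheta<\min(1,2\gamma')$. By reiteration,
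\[L^p(Y)=[L^{p_1}(Z_1),L^2(H)]_{1-\vartheta},\]
where $1<p_1<\infty$ and $Z_1=[Z,H]_\eta$ for some $\eta\in(0,1)$. In particular $Z_1$ has non-trivial type.

We use the following theorem of Pisier \cite{Pi2}. If $\Pi_k$ are commuting contractive projections on a space with non-trivial type, then $\sum_k(\Id-\Pi_k)\prod_{j\ne k}\Pi_j$ is bounded by a constant depending only on the space. Take for $\Pi_k$ the integration in $(\epsilon_k,z_k)$, and then take the odd part in $\epsilon$. This shows that the orthogonal projection $\Pi$ onto the sums $\sum\epsilon_kg_k(z_k)$ is uniformly bounded on $L^{p_1}(Z_1)$.

The operator $\Pi$ followed by $g\mapsto Mg$ therefore has norm $\lesssim D^{1/2}$ on $L^{p_1}(Z_1)$, by case 1. It has norm at most $1$ on $L^2(H)$. Interpolation gives $\mathcal N\lesssim D^{\vartheta/2}$.
\end{proof}

From now on $\Lambda_k$ carries the weights $\mu_z$, both in matrix norms and in duality brackets.

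\begin{lemma}\label{band}
Let $\lambda\ge2$, and let $M_k$ be matrices on $\Lambda_k$ with $M_k(z,z')=0$ for $\rho_k(z,z')>\lambda$. For $g_k:\Lambda_k\to Y$ and $g_k^*:\Lambda_k\to Y^*$,
\[
\Bigl|\sum_k\langle M_kg_k,g_k^*\rangle\Bigr|\lesssim\log\lambda\ \min\Bigl(\sup_k\|M_k\|_\Sch,\ \lambda^{\gamma'd}\sup_k\|M_k\|_{2\to2}\Bigr)\,[g]_p\,[g^*]_{p'} .
\]
\end{lemma}

\begin{proof}
Choose $l$ with $\delta^{1-l}<\lambda\le\delta^{-l}$, and lower $n_0$ by $l$. At the cost of a factor $l\cong\log\lambda$, we restrict $k$ to one residue class modulo $l$.

For $w\in\Lambda_{k-l}$, let $\nu_w$ be the law of $x_k$ given $x_{k-l}=w$. The matrix $M_k1_{C_w}$ involves only points $z\in B(w,2r_{k-l})$. For these points, Lemma \ref{chain} and doubling give
\[
\nu_w(z)\cong\frac{\mu_z}{\PP(x_{k-l}=w)}\gtrsim\lambda^{-d}.
\]
Let $M_{k,w}$ be $M_k1_{C_w}$ with the row $z$ multiplied by $\mu_z/(\nu_w(z)\PP(x_{k-l}=w))\cong1$. Its norms with respect to $\nu_w$ are bounded by a constant times those of $M_k$.

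For each point of $\Sigma$, let the $z_k$ be independent with laws $\nu_{x_{k-l}}$. Then
\[
\sum_k\langle M_kg_k,g_k^*\rangle=\int_\Sigma\E\Bigl\langle\sum_k\epsilon_k(M_{k,x_{k-l}}g_k)(z_k),\ \sum_k\epsilon_kg_k^*(z_k)\Bigr\rangle\,d\PP .
\]
Apply H\"older's inequality and Lemma \ref{independent} with $D\cong\lambda^d$. Finally, by the Markov property and \eqref{decouple} for the filtration $(\F_{k-l})_k$, we have $\|\sum\epsilon_kg_k(z_k)\|_p\lesssim[g]_p$, and likewise for $g^*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{assembly}]
Let $f\in(L^2\cap L^p)\otimes Y$ and $f^*\in(L^2\cap L^{p'})\otimes Y^*$. For two samples $\zeta,\zeta'$ put
\begin{gather*}
g_k(z)=(t_kAT_{3t_k}f)(\zeta'_z),\qquad g_k^*(z)=(t_k\bar A\bar T_{3t_k}f^*)(\zeta_z),\\
M_k(z,z')=(T_{t_k}S_kT_{t_k})(\zeta_z,\zeta'_{z'})\,\mu_{z'} .
\end{gather*}
Then $\langle Sf,f^*\rangle$ is the average of $\sum_k\langle M_kg_k,g_k^*\rangle$ over independent samples. By Lemma \ref{sampling} and Theorem \ref{thmPL}, $[g]_p\lesssim\|f\|_p$ and $[g^*]_{p'}\lesssim\|f^*\|_{p'}$.

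The matrix $M_k$ is $S_k$ composed with the operator $h\mapsto(T_{t_k}h(\zeta_z))_z$ on the left, and with the adjoint of its analogue for $\zeta'$ on the right. By \eqref{kernel}, these two operators satisfy Schur's test with any weight $(1+\rho_k)^N$. Hence
\[\|M_k\|_{2\to2}\lesssim\|S_k\|_{L^2\to L^2},\qquad\|M_k\|_\Sch\lesssim\|S_k\|_{k,0},\]
and the part of $M_k$ on $\{\rho_k>\lambda'\}$ has Schur norm $\lesssim(\lambda')^{-N}\|S_k\|_{k,N}$ for $\lambda'\ge2$.

Split $M_k$ into its parts on $\{\rho_k\le\lambda\}$ and on $\{2^i\lambda<\rho_k\le2^{i+1}\lambda\}$, $i\ge0$. Apply Lemma \ref{band} to each part, using $\|\cdot\|_{2\to2}\le\|\cdot\|_\Sch$ for the outer parts in \eqref{ass2}, and sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{transfer}]
Let $\|F\|_{\Hor^\beta_s}\le1$, where $s=\infty$ for Theorem \ref{main}. Choose $\varphi\in C_c^\infty(0,\infty)$ with $\sum_{k\in\Z}\varphi(t_ku)=1$ for $u>0$. Put $G_k(u)=F(u/t_k)\varphi(u)\chi(u)^{-2}$, so that
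\[F(A)\varphi(t_kA)=\chi(t_kA)G_k(t_kA)\chi(t_kA).\]
Decompose $G_k=\sum_{j\ge0}G_{k,j}$ as in \eqref{pieces}. For each $j$, let $S^{(j)}$ be the operator of Proposition \ref{assembly} with $S_k=G_{k,j}(t_kA)$, where $k$ runs over a finite set.

Take $\lambda=2^{1+j(1+\eta)}$ with $\eta>0$. By \eqref{DOS}, if $N$ is large enough,
\[\lambda^{-N}\|S_k\|_{k,N}\lesssim2^{-j(\eta N-d-1)}\le2^{-j\beta}.\]
For Theorem \ref{main}, the spectral theorem gives $\|S_k\|_{L^2\to L^2}\lesssim2^{-j\beta}$. By \eqref{ass2},
\[\|S^{(j)}\|\lesssim(j+1)2^{j((1+\eta)\gamma'd-\beta)}.\]
This is summable if $\eta$ is small and $\gamma'$ is close to $\gamma$.

For Theorem \ref{transfer}, the hypothesis extends to any fixed compact support in $(0,\infty)$ by a partition of unity and dilations. It extends to $L^\infty$ by duality. So $\|S_k\|_{k,0}\lesssim2^{-j(\beta-\beta_0)}$, and \eqref{ass1} gives the summable bound $\|S^{(j)}\|\lesssim(j+1)2^{-j(\beta-\beta_0)}$.

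In both cases, the finite sums $\sum_kF(A)\varphi(t_kA)$ are uniformly bounded on $L^p(\Omega;Y)$. They converge strongly on $L^2$ to $(F1_{(0,\infty)})(A)$, so Fatou's lemma bounds this operator. Taking $F=1$ shows that $1_{\{0\}}(A)$ is bounded too, which accounts for the value $F(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Rbdd}]
Given finitely many multipliers $F_i$, repeat the proof of case 2 with $Y$ replaced by the space of sums $\sum_i\epsilon_i'y_i$ in $L^p(Y)$, letting $F_i(A)$ act on the $i$-th component. The UMD, type and cotype constants of this space and of its dual do not depend on the number of components.

Each matrix becomes a diagonal family $(M_{k,i})_i$, with $L^2$ bounds uniform in $i$. In the proof of \eqref{ass2}, only \eqref{hilbertstep} needs a new justification. By property $(\alpha)$, the signs $\epsilon_{k,z}\epsilon_i'$ in $\|\cdot\|_\circ$ can be replaced by independent signs $\epsilon_{k,z,i}$. Then \eqref{hilbertstep} follows from \eqref{ideal}, applied to the block diagonal matrix $\bigoplus_{k,i}M_{k,i}$.
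\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
If $1<r<\min(t_Y,c_Y')$, then the lattice $Y$ is $r$-convex and $r'$-concave \cite[Section 1.f]{LT}. By \cite{Pi1}, it is isomorphic to $[Z,L^2]_\theta$ for some Banach lattice $Z$, where $\frac{1-\theta}2=\frac1r-\frac12$. Case 3 of Theorem \ref{main} gives the first assertion.

For the converse, take $\phi$ real-valued and let $F_\tau(u)=\phi(u)e^{i\tau u}$, $\tau\ge1$. Then $\|F_\tau\|_{\Hor^\beta_\infty}\lesssim\tau^\beta$, while stationary phase gives the classical bound
\[\|F_\tau(-\Delta)\|_{L^r\to L^r}\gtrsim\tau^{d|1/r-1/2|}.\]
Taking $r=p$ shows that $\beta\ge d|\frac1p-\frac12|$. This suffices if $Y$ is finite dimensional.

Otherwise let $r\in\{t_Y,c_Y\}$. By the Maurey-Pisier theorem \cite{MP}, real $L^r$ is finitely representable in $Y$. Let $T$ be $(\mathrm{Re}\,F_\tau)(-\Delta)$ or $(\mathrm{Im}\,F_\tau)(-\Delta)$. It is a convolution with a real Schwartz function, so its norm on $L^p(\R^d;L^r(\R^d))$ is $\lesssim\tau^\beta$. Test it on $x\mapsto1_{B(0,R)}(x)\,g(x+\cdot)$, with $g\in L^r$, and let $R\to\infty$. This gives $\|T\|_{L^r\to L^r}\lesssim\tau^\beta$, and therefore $\beta\ge d|\frac1r-\frac12|$.
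\end{proof}

\section{Examples}\label{examples}

\paragraph{Differential operators.}
Theorem \ref{main} applies, with any UMD space, to all the operators of \cite[Subsection 5.1]{DKK}. It also applies to the self-adjoint uniformly elliptic operators $(-1)^k\sum_{|\sigma|=|\nu|=k}\partial^\sigma a_{\sigma\nu}\partial^\nu$ on $\R^d$ with bounded measurable coefficients and $2k>d$. These satisfy \eqref{GE} with $m=2k$; see \cite[Subsection 5.3]{DKK}. Their semigroups are not positive when $k\ge2$.

\paragraph{Lebesgue spaces and Schatten classes.}
Let $Y$ be an infinite dimensional $L^r$ space or the Schatten class $S^r$, with $1<r<\infty$. Case 3 of Theorem \ref{main} gives an $\Hor^\beta_\infty$ calculus for
\[\beta>d\max\bigl(|\tfrac1p-\tfrac12|,\,|\tfrac1r-\tfrac12|\bigr).\]
By Theorem \ref{lattice}, this threshold cannot be lowered for the Laplacian. As $p\to\infty$ and $r\to1$ it tends to $\frac d2$, whereas $\alpha d$ in \eqref{DKK} tends to $d$.

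\paragraph{Fourier multipliers.}
Let $\mathfrak m$ be a scalar symbol on $\R^d$, not necessarily radial, with $\sup_{R>0}\|\phi(|\cdot|)\,\mathfrak m(R\,\cdot)\|_{W^\beta_2(\R^d)}<\infty$ for some $\beta>\frac d2$. Take $A=-\Delta$, and let $S_k$ have the symbol $\mathfrak m(\xi)(\varphi\chi^{-2})(t_k|\xi|^2)$. Cauchy-Schwarz and Plancherel give $\|S_k\|_{k,N}\lesssim1$ for $0<N<\beta-\frac d2$. By \eqref{ass1} with $\lambda=2$, the symbol $\mathfrak m$ is a Fourier multiplier on $L^p(\R^d;Y)$. Thus H\"ormander's classical theorem holds for every UMD space, a possibility raised in \cite{Hy1}.

\section{Concluding remarks}\label{remarks}

We have not treated the generalised Gaussian estimates with $p_0>1$ of \cite[Theorem 4.10]{DKK}. Our proof uses pointwise kernel bounds to make the transition operators Hilbert-Schmidt, and an $L^{p_0}\to L^{p_0'}$ bound alone does not provide this.

For a general UMD space, a gap remains between the necessary order $\gamma(p,Y)d$ and the sufficient order $\min(\frac12,\frac1t-\frac1c)\,d$. The gap closes for lattices, for Schatten classes, and whenever $L^p(\R;Y)$ has type $2$ or cotype $2$. We make no claim at the critical order itself, nor about the optimality of Theorem \ref{Rbdd}.

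\end{document}
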